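\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbf V}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ind}[1]{\mathbf 1_{#1}}

\begin{document}

\title[Multiple ergodic averages along the primes]{A short proof of the pointwise ergodic theorem for polynomial multiple averages along the primes}
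\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mirek, Wan and Wright that the averages
$$\frac1N\sum_{n=1}^N\La(n)f_1(T^{P_1(n)}x)\cdots f_k(T^{P_k(n)}x)$$
converge almost everywhere when the integer polynomials $P_1,\ldots,P_k$ have distinct degrees. We recover the whole theorem, including the $r$-variational estimate for every $r>2$ and the $L^1$ endpoint.

The minor arcs are handled by a multilinear Weyl inequality valid for every bounded weight. On the major arcs we use an exact quadrature formula for averages over reduced residues, the Hausdorff--Young inequality and a chaining argument. These replace the Cram\'er model, the multilinear Rademacher--Menshov inequality, and all of the adelic and $p$-adic analysis in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of the main result}
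Let $T$ be an invertible measure-preserving transformation of a $\sigma$-finite measure space $(X,\nu)$, and let $\cP=(P_1,\ldots,P_k)$ be a tuple of polynomials with integer coefficients. To a weight $w\colon\Z_+\to\mathbb C$ and functions $\f=(f_1,\ldots,f_k)$ on $X$ we attach the averages
$$A_{N,w;X}(\f)(x):=\frac1N\sum_{n=1}^Nw(n)f_1(T^{P_1(n)}x)\cdots f_k(T^{P_k(n)}x),\qquad N\in\Z_+.$$
This paper concerns the case in which $w$ is the von Mangoldt function $\La$.

\subsubsection{Unweighted ergodic averages}
For $w=1$, norm convergence is known in great generality; see Walsh \cite{Wa}. Almost everywhere convergence is due to Bourgain for one polynomial \cite{B89} and for two linear ones \cite{B90}. Krause, Mirek and Tao \cite{KMT} treated the pair $(n,P(n))$ by bringing the inverse theory of Peluse \cite{Pe} and Peluse--Prendiville \cite{PP} into the circle method. Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} then settled all families with distinct degrees.

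\subsubsection{Prime-weighted ergodic averages}
For $w=\La$, norm convergence was proved by Wooley and Ziegler \cite{WZ}. The pointwise theory for $k=1$ goes back to Bourgain \cite{B88}, Wierdl \cite{Wi} and Nair \cite{Na}, and its variational form to Trojan \cite{Tr}. Krause, Mousavi, Tao and Ter\"av\"ainen \cite{KMTT} handled $(n,P(n))$ with $\deg P\ge2$, and Fornal and Krause \cite{FK} handled two linear polynomials.

\subsubsection{Statement of the main result}
Our aim is to reprove the following theorem. As far as we know, the only earlier proof is the original one.

\begin{thm}[Mirek--Wan--Wright {\cite[Theorem 1.1]{MWW}}]\label{main}
Suppose that $P_1,\ldots,P_k$ have distinct degrees, that $1<q_1,\ldots,q_k<\infty$, and that $\frac1q:=\frac1{q_1}+\cdots+\frac1{q_k}\le1$. Let $f_i\in L^{q_i}(X)$ for each $i$.
\begin{itemize}
\item[\rm(i)] The averages $A_{N,\La;X}(\f)$ have a limit in $L^q(X)$ as $N\to\infty$.
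\item[\rm(ii)] They also converge almost everywhere.
\item[\rm(iii)] We have $\big\|\sup_N|A_{N,\La;X}(\f)|\big\|_{L^q(X)}\les\prod_i\|f_i\|_{L^{q_i}(X)}$.
\item[\rm(iv)] Let $r>2$ and $\lambda>1$, and let $\D\subset\Z_+$ be $\lambda$-lacunary, meaning that consecutive elements have ratio at least $\lambda$. Then, with the norm $\V^r$ of \eqref{Vdef},
$$\big\|(A_{N,\La;X}(\f))_{N\in\D}\big\|_{L^q(X;\V^r)}\les\prod_i\|f_i\|_{L^{q_i}(X)}.$$
\end{itemize}
The constants depend only on $\cP,q_1,\ldots,q_k$ and, in {\rm(iv)}, on $r$ and $\lambda$.
\end{thm}

Two remarks describe what the proof assumes.
\begin{enumerate}
\item We quote two deep results: Peluse's inverse theorem, which is an unweighted statement at one scale, and the linear Ionescu--Wainger theorem for canonical fractions. Both are also quoted in \cite{MWW}. The other inputs are classical exponential sum estimates and standard harmonic analysis.
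\item We use no result proved in \cite{MWW}. Nor do we assume the unweighted ergodic theorems or Weyl inequalities of \cite{KMT,KMPWW}, the generalized von Neumann theorem of \cite{Te}, or any estimate from \cite{KMTT}.
\end{enumerate}

\subsection{Reduction to the integer shift system}
Constant terms of the $P_i$ can be absorbed into the $f_i$. A constant polynomial contributes a factor independent of $N$, which H\"older's inequality removes. If it is the only polynomial, the theorem follows from the prime number theorem with its classical error term. So from now on
$$P_i(0)=0,\qquad d_i:=\deg P_i,\qquad 1\le d_1<\cdots<d_k=:d.$$
A tuple $(q_1,\ldots,q_k)$ as in Theorem \ref{main} is called \emph{admissible}. For functions on $\Z$ we write
$$A_{N,w}(\f)(x):=\frac1N\sum_{n=1}^Nw(n)\prod_{i=1}^kf_i(x+P_i(n)).$$

\begin{thm}\label{shift}
Let $(q_1,\ldots,q_k)$ be admissible, let $r>2$, and let $\D$ be finite and $\lambda$-lacunary. Then, uniformly in $\D$,
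$$\|(A_{N,\La}(\f))_{N\in\D}\|_{\ell^q(\Z;\V^r)}\les\prod_i\|f_i\|_{\ell^{q_i}(\Z)}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} (accepting Theorem \ref{shift})]
Part (iv) follows by Calder\'on's transference \cite{Ca}. For finite $\D$, apply Theorem \ref{shift} to the functions $y\mapsto f_i(T^yx)\ind{|y|\le Y}$, integrate the $q$-th power in $x$ using H\"older's inequality, divide by $Y$ and let $Y\to\infty$. Monotone convergence then allows infinite $\D$.

For the other parts we may assume $f_i\ge0$, so that $NA_N$ is nondecreasing, where $A_N:=A_{N,\La;X}(\f)$. Then $\sup_NA_N\le2\sup_lA_{2^l}$, which gives (iii). By (iv), $A_N$ converges almost everywhere along $\lceil\lambda^l\rceil$, and so $\limsup A_N\le\lambda^2\liminf A_N<\infty$. Letting $\lambda\to1$ gives (ii). Dominated convergence gives (i).
\end{proof}

\subsection{Overview of the proof}
We keep the general plan of \cite{KMT}: discard the minor arcs, pass to a model operator, and decompose it dyadically. As in \cite{KMPWW,MWW}, we treat high continuous frequencies and large denominators separately. The savings come from three changes.

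\begin{enumerate}
\item \emph{A Weyl inequality for arbitrary weights.} In \cite{MWW} the weight is changed from $\La$ to a Cram\'er approximant, then to a Heath-Brown approximant, and finally to $1$. We show that the minor arc contribution of any bounded weight is controlled by its own exponential sum (Theorem \ref{weyl}). Vinogradov's estimate then applies to $\La$ directly.

\item \emph{An exact quadrature formula.} The arithmetic part of the model operator is an average over reduced residues. On functions with denominators at most $Q$, it equals a weighted polynomial average of length $Q^{O(1)}$, whose weight has mean square $O(\log 2Q)$ (Lemma \ref{quad}). A variational bound with an arbitrarily small power loss follows at once from the linear theory.

\item \emph{One argument for all scales.} The gain from large denominators is the longest part of \cite{MWW}. It uses a multilinear Rademacher--Menshov inequality at small scales, and adelic analysis with sharp $p$-adic improving bounds at large scales. We observe that it suffices to improve the exponent of one function at a time, by a small amount, and Hausdorff--Young does this (Lemma \ref{hyper}). With even integer exponents, this estimate passes to intervals of length $Q^{O(1)}$. Chaining then treats all scales together.
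\end{enumerate}

Several devices are borrowed. The removal of the weight by Cauchy--Schwarz is Ter\"av\"ainen's, and Lemma \ref{control}(ii) is a version of \cite[Theorem 4.1]{Te}. Replacing a function by its dual function comes from \cite{Pe,PP}. The use of improving inequalities to change exponents and to reach $q=1$ comes from \cite{KMT}. Chaining by jump counts is Bourgain's \cite{B89}; here it plays the role of the norm interchange inequalities in \cite{KMT,KMPWW,MWW}. Transference by even moments appears in \cite{Tao}. The proof of Proposition \ref{high} is a discrete form of the high-frequency argument in \cite{KMPWW,MWW}.

\subsection{Organization}
Section \ref{s2} lists the quoted results and proves an improving inequality. Section \ref{s3} treats the minor arcs. Section \ref{s4} deduces Theorem \ref{shift} from three major arc estimates, which are proved in Sections \ref{s5} and \ref{s6}. Appendix \ref{app} proves a linear variational inequality of a known type.

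\section{Notation and preliminaries}\label{s2}

\subsection{Basic notation}
We write $e(t):=e^{2\pi\mathrm it}$, $[N]:=\{1,\ldots,N\}$ and $[\pm N]:=[-N,N]\cap\Z$. The set $[m]^\times$ consists of the elements of $[m]$ coprime to $m$, and $\E$ denotes an average over a finite set. On $\Z$ we use $\hat f(\xi):=\sum_xf(x)e(-x\xi)$ for $\xi\in\T:=\R/\Z$, and $\langle f,g\rangle:=\sum_xf(x)\overline{g(x)}$. The distance to the nearest integer is $\|\cdot\|_\T$. We put
$$\|f\|_p:=\|f\|_{\ell^p(\Z)},\qquad\|f\|_{p,N}:=N^{-d/p}\|f\|_p,\qquad\|f\|_{L^p(E)}:=(\E_{x\in E}|f(x)|^p)^{1/p}.$$
If $g$ has period $m$, then $\|g\|_{(p)}:=\|g\|_{L^p([m])}$.

The positive constants $c$ and $C$ may change from line to line. They depend only on $\cP$ and the Lebesgue exponents. An estimate containing $\eps$ holds for every $\eps>0$. Implied constants may also depend on $\eps$, $\lambda$ and the variation exponent. The set $\D$ is always finite and $\lambda$-lacunary. We set $P_0:=0$ and let $q_0\in(1,\infty]$ be the exponent dual to $q$. We fix an integer $C_*$ such that
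$$|x+P_i(n)|\le(C_*-1)N^d\qquad\text{for all }N\ge1,\ x\in[N^d],\ n\in[N],\ 0\le i\le k.$$

\subsection{Variation norms and interpolation}
For a sequence $a=(a_N)_{N\in\D}$ let
\begin{equation}\label{Vdef}
\|a\|_{\V^r}:=\sup_N|a_N|+\sup_{N_0<\cdots<N_J}\Big(\sum_{l<J}|a_{N_{l+1}}-a_{N_l}|^r\Big)^{1/r}.
\end{equation}
Directly from the definition, for $1\le\rho<r$,
\begin{equation}\label{V}
\|a\|_{\V^r}\les\sum_N|a_N|,\qquad\|ab\|_{\V^r}\le\|a\|_{\V^r}\|b\|_{\V^r},\qquad\|a\|_{\V^r}\les\|a\|_{\V^\rho}^{\rho/r}\sup_N|a_N|^{1-\rho/r}.
\end{equation}

Interpolation means the multilinear Riesz--Thorin theorem. It remains true for targets $\ell^s$ with $0<s<1$; see \cite{GM}. (In the usual proof, apply the three lines lemma to the logarithmically subharmonic function $\sum_x|F_z(x)|^\tau|u_z(x)|$, where $F_z$ is the output, $u_z$ is the test function and $\tau>0$ is small.) It also holds for targets $\ell^s(\Z;E)$, with $E$ a fixed finite-dimensional normed space, as one sees by choosing a norming functional at each $x$.

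\subsection{Major arcs and the Ionescu--Wainger theorem}
Let $\cR_Q\subset\Q/\Z$ be the set of fractions with denominator at most $Q$. It has at most $Q^2$ elements, and they are $Q^{-2}$-separated. The major arcs for $P_j$ at scale $N$ are
$$\fM_j(Q):=\{\xi\in\T:\operatorname{dist}(\xi,\cR_Q)\le QN^{-d_j}\}.$$
The next result is the version of the Ionescu--Wainger theorem \cite{IW} proved in \cite[Theorem 3.3]{KMPWW}. For bounded $Q$ it is the classical transference of multipliers from $\R$ to $\Z$.

\begin{thm}\label{IW}
Let $p_0$ be an even integer and let $p_0'\le p\le p_0$. Let $\fm$ be a Fourier multiplier on $L^{p_0}(\R)$ of norm at most $1$, supported where $|\beta|\le(2p_0Q^{p_0})^{-1}$. Then $\sum_{\theta\in\cR_Q}\fm(\xi-\theta)$ is a Fourier multiplier on $\ell^p(\Z)$ of norm $O_{p_0,\eps}(Q^\eps)$.
\end{thm}

We call a triple $(Q,S,N)$ \emph{separated} if $Q$ and $S$ are powers of two and
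$$1\le Q\le S,\qquad N\ge(2S)^{C_0}.$$
Each statement about separated triples is asserted for $C_0$ large enough in terms of $\cP$ and the exponents involved. Only finitely many exponents occur in the proof of Theorem \ref{shift}, so one $C_0$ serves throughout.

Fix a smooth even function $\eta\colon\R\to[0,1]$ that equals $1$ on $[-2,2]$ and is supported in $[-4,4]$. Let $\phi_L$ be the function on $\R$ with Fourier transform $\eta(L\,\cdot)$. For $L\ge8$, convolution with $\phi_L$ on $\Z$ has symbol $\eta(L\xi)$ for $|\xi|\le\frac12$. For a separated triple we define
$$f^S_{i,N,\theta}:=\phi_{N^{d_i}/S}*(e(-\theta\,\cdot)f_i),\qquad\Pi^{Q,S}_{i,N}f_i:=\sum_{\theta\in\cR_Q}e(\theta\,\cdot)f^S_{i,N,\theta}.$$
The symbol of $\Pi^{Q,S}_{i,N}$ takes values in $[0,1]$. It equals $1$ within distance $2SN^{-d_i}$ of $\cR_Q$ and vanishes at distance at least $4SN^{-d_i}$. For $1<p<\infty$ and $h\in\Z$, Theorem \ref{IW} and Young's inequality give
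\begin{gather}
\|\Pi^{Q,S}_{i,N}f_i\|_p\les Q^\eps\|f_i\|_p,\label{Pi}\\
\|f^S_{i,N,\theta}\|_p\les\|f_i\|_p,\qquad\|f^S_{i,N,\theta}(\cdot+h)-f^S_{i,N,\theta}\|_p\les|h|SN^{-d_i}\|f_i\|_p.\label{lip}
\end{gather}

\subsection{Exponential sums}
For $\xi\in\T^k$, and for $\theta\in(\Q/\Z)^k$ with common denominator $m$, put
$$\sigma_{N,w}(\xi):=\E_{n\in[N]}w(n)e(\xi\cdot\cP(n)),\qquad G(\theta):=\E_{n\in[m]^\times}e(\theta\cdot\cP(n)).$$
The value $G(\theta)$ does not depend on the choice of $m$.

\begin{lemma}\label{exp}
Let $A>0$.
\begin{itemize}
\item[\rm(i)] If $0<\delta\le\frac12$ and $|\sigma_{N,1}(\xi)|\ge\delta$, then $\xi_j\in\fM_j(\delta^{-C})$ for every $j$.
\item[\rm(ii)] There is $B=B(A,\cP)$ such that, if $N$ is large and $|\sigma_{N,\La}(\xi)|\ge(\log N)^{-A}$, then $\xi_j\in\fM_j((\log N)^B)$ for every $j$.
\item[\rm(iii)] If $\theta$ has common denominator $m$, $N\ge2$ and $M\le N$, then
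$$\Big|\sum_{n\in[M]}\big(\La(n)e(\theta\cdot\cP(n))-G(\theta)\big)\Big|\les_AmN(\log N)^{-A}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi\cdot\cP(n)=\sum_l\alpha_ln^l$. The estimates of Weyl and Vinogradov provide a positive integer $m\le K$ with $\|m\alpha_l\|_\T\le KN^{-l}$ for all $l\in[d]$. Here $K=\delta^{-C}$ in case (i), by \cite[Lemma 3.1]{MS}, and $K=(\log N)^{O_{A,d}(1)}$ in case (ii), by \cite[Theorem 1.3]{MS} applied to dyadic intervals. Let $a_j$ be the leading coefficient of $P_j$. Then $\alpha_{d_j}-a_j\xi_j$ is a fixed integer combination of $\xi_{j+1},\ldots,\xi_k$. Downward induction on $j$ gives $\|ma_j\cdots a_k\xi_j\|_\T\les KN^{-d_j}$, which proves (i) and (ii). Part (iii) is the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}, summed over the residue classes modulo $m$.
\end{proof}

\subsection{Peluse's inverse theorem}
The following is \cite[Theorem 3.3]{Pe}; see also \cite[Lemma 4.4]{Te} for this form of the support condition.

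\begin{thm}\label{peluse}
There is $C=C(\cP)$ with the following property. Let $0<\delta\le\frac12$ and $N\ge\delta^{-C}$. Suppose that $f_0,\ldots,f_k$ are $1$-bounded and supported in $[\pm C_*N^d]$, and that $|\sum_xf_0(x)A_{N,1}(\f)(x)|\ge\delta N^d$. Then there are positive integers $m\le\delta^{-C}$ and $N'\in[\delta^CN^{d_1},N^{d_1}]$ such that
$$\sum_x\big|\E_{y\in[N']}f_1(x+my)\big|\ge\delta^CN^d.$$
\end{thm}

We use the conclusion in the form
\begin{equation}\label{pelF}
\int_{\fM_1(K)}|\hat f_1|^2\ge K^{-1}N^d,\qquad K:=\delta^{-C'},
\end{equation}
where $C'=C'(\cP)$ is large. Indeed, the function $\E_{y\in[N']}f_1(\cdot+my)$ is supported on $O(\delta^{-C}N^d)$ points, so its squared $\ell^2$ norm is $\gtrsim\delta^{3C}N^d$. The multiplier $\E_{y\in[N']}e(my\xi)$ is $O(\delta^{-C}/K)$ outside $\fM_1(K)$, and Plancherel's theorem gives \eqref{pelF}. The bound \eqref{pelF} also holds when $N<\delta^{-C}$, since then $\fM_1(K)=\T$ and the hypothesis forces $\|f_1\|_2^2\gtrsim\delta^2N^d$.

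\subsection{An improving inequality}
We need a weak form of the estimates in \cite{HKLMY}.

\begin{lemma}\label{improve}
For every admissible tuple there is $\gamma\in(0,1)$ such that $\gamma q_i>1$ for $0\le i\le k$ and
$$N^{-d}\Big|\sum_xf_0(x)A_{N,w}(\f)(x)\Big|\les\|w\|_{L^2([N])}\prod_{i=0}^k\|f_i\|_{\gamma q_i,N}.$$
\end{lemma}

\begin{proof}
Let $P:=P_k-P_{k-1}$ and $\sigma(\xi):=\E_{n\in[N]}e(\xi P(n))$. By Lemma \ref{exp}(i) for the single polynomial $P$, the set $\{|\sigma|\ge\delta\}$ has measure $O(\delta^{-C}N^{-d})$. Thus $\|\sigma\|_{L^s(\T)}\les N^{-d/s}$ for some $s\in(1,\infty)$. Define $a\in(1,2)$ by $\frac2a=1+\frac1s$. The H\"older and Hausdorff--Young inequalities give
$$N^{-d}\sum_x\E_{n\in[N]}|f_{k-1}(x)||f_k(x+P(n))|\les\|f_{k-1}\|_{a,N}\|f_k\|_{a,N}.$$
So the form in the lemma is bounded when $w\in L^\infty$ and the reciprocal exponents of $f_0,\ldots,f_k$ are $v^*:=(0,\ldots,0,\frac1a,\frac1a)$. By H\"older's inequality it is also bounded when $w\in L^1$ and the reciprocal exponents are nonnegative with sum $1$.

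Let $v:=(1/q_i)_{i=0}^k$, whose last two entries are positive. For small $\vartheta\in(0,\frac12)$ put $\gamma^{-1}:=1+\vartheta/s$. The vector $(\gamma^{-1}v-\vartheta v^*)/(1-\vartheta)$ is nonnegative with sum $1$. Interpolation gives the claim with $w$ measured in $L^{1/(1-\vartheta)}([N])$, and this norm is at most $\|w\|_{L^2([N])}$.
\end{proof}

\section{Multilinear Weyl inequality with a bounded weight}\label{s3}

\begin{thm}\label{weyl}
Let $(q_1,\ldots,q_k)$ be admissible, let $(Q,S,N)$ be separated, and let $j\in[k]$. For a $1$-bounded weight $w$ on $[N]$ put
$$\delta:=\sup\{|\sigma_{N,w}(\xi)|:\xi\in\T^k,\ \xi_j\notin\fM_j(Q)\}.$$
Then
$$\big\|A_{N,w}(f_1,\ldots,(1-\Pi^{Q,S}_{j,N})f_j,\ldots,f_k)\big\|_q\les(Q^\eps\delta^c+Q^{-1})\prod_i\|f_i\|_{q_i}.$$
\end{thm}

\begin{cor}\label{cor}
Let $(q_1,\ldots,q_k)$ be admissible and let $j\in[k]$.
\begin{itemize}
\item[\rm(i)] If $(Q,S,N)$ is separated and $\Pi^{Q,S}_{j,N}f_j=0$, then $\|A_{N,1}(\f)\|_q\les Q^{-c}\prod_i\|f_i\|_{q_i}$.
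\item[\rm(ii)] There is $B\ge3$ with the following property. Let $Q_N$ be the power of two with $(\log N)^B\le Q_N<2(\log N)^B$. If $N$ is large and $(Q_N,S,N)$ is separated, then
$$\big\|A_{N,\La}(f_1,\ldots,(1-\Pi^{Q_N,S}_{j,N})f_j,\ldots,f_k)\big\|_q\les(\log N)^{-3}\prod_i\|f_i\|_{q_i}.$$
\end{itemize}
\end{cor}

\begin{proof}[Proof (accepting Theorem \ref{weyl})]
For $w=1$, Lemma \ref{exp}(i) gives $\delta\les Q^{-c}$, and (i) follows. For (ii), take $w=\La/\log N$ and $A=5/c$, with $c$ from Theorem \ref{weyl}. Choose $B\ge4$ by Lemma \ref{exp}(ii), so that $\delta\le(\log N)^{-A}$, and take $\eps=1/B$.
\end{proof}

\subsection{Estimates for bounded functions}
Fix $N$, and put $I:=[N^d]$ and $I^*:=[\pm C_*N^d]$. Define
$$\cL(w;\f):=\E_{x\in I}|A_{N,w}(\f)(x)|,\qquad\kappa_j(f):=\sup_JN^{-d}\int_J|\hat f|^2,$$
where $J$ runs over the arcs of length $N^{-d_j}$. If some functions are omitted from $A_{N,w}$ or $\cL$, their polynomials are omitted too. With no functions left, $\cL(w)=|\E_{n\in[N]}w(n)|$.

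Given $f_0$ supported in $I$, define the dual function $D_j$ by
$$\overline{D_j(y)}:=\E_{n\in[N]}w(n)\prod_{0\le i\le k,\ i\ne j}f_i(y-P_j(n)+P_i(n)).$$
It is supported in $I^*$, does not depend on $f_j$, and satisfies $\sum_xf_0(x)A_{N,w}(\f)(x)=\langle f_j,D_j\rangle$.

\begin{lemma}\label{control}
Let $w,f_0,\ldots,f_k$ be $1$-bounded, with $f_0$ supported in $I$, and let $j\in[k]$.
\begin{itemize}
\item[\rm(i)] If $f_j\in\ell^2$, then $\cL(w;\f)\les\kappa_j(f_j)^c$.
\item[\rm(ii)] We have $\cL(w;\f)\les\sup_\xi|\sigma_{N,w}(\xi)|^c$.
\item[\rm(iii)] If $J$ is an arc of length $N^{-d_j}$, then $N^{-d}\int_J|\hat D_j|^2\les\sup_{\xi:\,\xi_j\in J}|\sigma_{N,w}(\xi)|^c$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: part {\rm(i)} for $j=1$.} Let $\chi$ be a trapezoidal cutoff that equals $1$ on $[\pm(C_*-1)N^d]$, is supported in $I^*$ and has $\|\hat\chi\|_{L^1(\T)}\les1$. Multiplying $f_1,\ldots,f_k$ by $\chi$ does not change $\alpha:=\cL(w;\f)$, and $\kappa_1(\chi f_1)\les\kappa_1(f_1)$ by Minkowski's inequality. So we may assume that all $f_i$ are supported in $I^*$, and that $\alpha>0$.

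Choose a $1$-bounded $f_0$ on $I$ with $\alpha N^d=\sum_xf_0A_{N,w}(\f)$. Write $\Delta_hf(x):=f(x+h)\overline{f(x)}$. Cauchy--Schwarz in $n$ removes the weight:
$$\alpha^2N^{2d}\le\E_{n\in[N]}\Big|\sum_x\prod_{i=0}^kf_i(x+P_i(n))\Big|^2=\sum_{|h|<N^d}\sum_x\Delta_hf_0(x)A_{N,1}(\Delta_hf_1,\ldots,\Delta_hf_k)(x).$$
Hence the inner sum has modulus at least $\alpha^2N^d/4$ for at least $\alpha^2N^d/2$ values of $h$. We apply \eqref{pelF} to each of them, with $K:=(4/\alpha^2)^{C'}$. Plancherel's theorem in $h$ gives
$$\frac{\alpha^2N^{2d}}{2K}\le\int_{\fM_1(K)}\sum_h|\widehat{\Delta_hf_1}(\xi)|^2d\xi=\int_\T|\hat f_1(\beta)|^2\int_{\fM_1(K)}|\hat f_1(\beta-\xi)|^2\,d\xi\,d\beta.$$
The set $\fM_1(K)$ is covered by $O(K^3)$ arcs of length $N^{-d_1}$, so the right side is $O(K^3N^{2d}\kappa_1(f_1))$. Thus $\alpha\les\kappa_1(f_1)^c$.

\emph{Step 2: restricting $\hat D_j$ to an arc removes $P_j$.} We claim that
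\begin{equation}\label{arc}
N^{-d}\int_J|\hat D_j|^2\les\sup_{\beta\in J}\cL\big(w\,e(\beta P_j);(f_i)_{i\in[k]\setminus\{j\}}\big)^{1/2}
\end{equation}
for every arc $J$ of length $N^{-d_j}$. Put $u_\beta:=f_0\,A_{N,we(\beta P_j)}((f_i)_{i\in[k]\setminus\{j\}})$. The substitution $y=x+P_j(n)$ shows that $\overline{\hat D_j(\xi)}=\hat u_\xi(-\xi)$. For $\xi\in J$, the fundamental theorem of calculus in $\beta$ gives the Sobolev--Gallagher inequality
$$|\hat u_\xi(-\xi)|^2\le\frac1{|J|}\int_J|\hat u_\beta(-\xi)|^2d\beta+2\int_J|\hat u_\beta(-\xi)||\partial_\beta\hat u_\beta(-\xi)|\,d\beta.$$
Integrate in $\xi$ and use Plancherel's theorem. Since $\|u_\beta\|_2\le N^{d/2}$ and $\|\partial_\beta u_\beta\|_2\les N^{d_j+d/2}$, we obtain $\int_J|\hat D_j|^2\les N^{d/2}\sup_{\beta\in J}\|u_\beta\|_2$. As $\|u_\beta\|_2^2\le\|u_\beta\|_1$, this proves \eqref{arc}.

\emph{Step 3: iteration.} With $f_0$ chosen as in Step 1, we have $\cL(w;\f)=N^{-d}\langle f_1,D_1\rangle\les\|D_1\|_{2,N}$. The function $D_1$ is $1$-bounded, so Step 1 gives
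$$\|D_1\|_{2,N}^2\le\cL(w;D_1,f_2,\ldots,f_k)\les\kappa_1(D_1)^c.$$
Together with \eqref{arc}, this yields
$$\cL(w;f_1,\ldots,f_k)\les\sup_{\beta\in\T}\cL\big(w\,e(\beta P_1);f_2,\ldots,f_k\big)^c.$$
The new weight is again $1$-bounded, so we can remove $P_2,P_3,\ldots$ in turn. Removing $j-1$ polynomials and applying Step 1 to $(P_j,\ldots,P_k)$ proves (i). Removing all of them proves (ii). Finally, (iii) follows from \eqref{arc} and from (ii) for the family without $P_j$. If $j=k\ge2$, we first split $I$ into intervals of length $N^{d_{k-1}}$ and apply (ii) on each.
\end{proof}

\subsection{Proof of Theorem \ref{weyl}}
Write $\Pi:=\Pi^{Q,S}_{j,N}$. We begin with $1$-bounded functions, with $f_0$ supported in $I$ and $f_1,\ldots,f_k$ supported in $I^*$. Let $\cL(g)$ denote $\cL(w;\f)$ with $g$ in place of $f_j$.

First we extend Lemma \ref{control}(i) to unbounded functions. Let $c_1\le\frac12$ be an exponent for which it holds, and put $p:=2+2/c_1$. Suppose that $g\in\ell^2$ and $\|g\|_{p,N}\le1$. For $K\ge1$, the function $g':=g\ind{|g|>K}$ satisfies $\|g'\|_{2,N}^2\le K^{2-p}$, and $(g-g')/K$ is $1$-bounded. Therefore
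$$\cL(g)\les K\big(\kappa_j(g)+K^{2-p}\big)^{c_1}+K^{1-p/2}\les K\kappa_j(g)^{c_1}+K^{-1}.$$
Since also $\cL(g)\le1$, optimizing in $K$ gives $\cL(g)\les\kappa_j(g)^{c_1/2}$.

Now take $g:=(1-\Pi)D_j$. By \eqref{Pi}, $\|g\|_{p,N}\les Q^\eps$. The transform $\hat g$ vanishes on every arc of length $N^{-d_j}$ that meets $\fM_j(Q)$, and $|\hat g|\le|\hat D_j|$ everywhere. So Lemma \ref{control}(iii) gives $\kappa_j(g)\les\delta^c$. As the symbol of $1-\Pi$ lies in $[0,1]$,
$$\|g\|_{2,N}^2\le N^{-d}\langle g,D_j\rangle\le\cL(g)\les Q^\eps\delta^c.$$
It follows that the multilinear form
$$N^{-d}\sum_xf_0(x)A_{N,w}(f_1,\ldots,(1-\Pi)f_j,\ldots,f_k)(x)=N^{-d}\langle f_j,g\rangle$$
is $O(Q^\eps\delta^c\prod_{i=0}^k\|f_i\|_\infty)$ on functions with the stated supports. By Lemma \ref{improve} and \eqref{Pi}, it is also $O(Q^\eps\prod_{i=0}^k\|f_i\|_{\gamma q_i,N})$. We interpolate with weights $1-\gamma$ and $\gamma$. The powers of $N$ cancel, and for arbitrary $f_1,\ldots,f_k$ we obtain
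\begin{equation}\label{local}
\big\|\ind IA_{N,w}(f_1,\ldots,(1-\Pi)(\ind{I^*}f_j),\ldots,f_k)\big\|_q\les Q^\eps\delta^c\prod_{i=1}^k\|\ind{I^*}f_i\|_{q_i}.
\end{equation}

On $[\pm(C_*-1)N^d]$, the function $(1-\Pi)(\ind{\Z\setminus I^*}f_j)$ is bounded by $\psi*|f_j|$, where $\psi(x):=Q^2|\phi_{N^{d_j}/S}(x)|\ind{|x|>N^d}$. We have $\|\psi\|_1\les Q^2S^{-3}\le Q^{-1}$. Tile $\Z$ by translates of $I$ and sum the $q$-th powers of \eqref{local}, using H\"older's inequality and the bounded overlap of the translates of $I^*$. What remains is dominated by $A_{N,1}(|f_1|,\ldots,\psi*|f_j|,\ldots,|f_k|)$, whose $\ell^q$ norm is $O(Q^{-1}\prod_i\|f_i\|_{q_i})$. \qed

\section{Proof of Theorem \ref{shift}: reduction to the major arcs}\label{s4}

\subsection{Model operators}
For a separated triple define
\begin{equation}\label{model}
\cM^{Q,S}_N(\f)(x):=\sum_{\theta\in\cR_Q^k}G(\theta)\,e((\theta_1+\cdots+\theta_k)x)\,A_{N,1}(f^S_{1,N,\theta_1},\ldots,f^S_{k,N,\theta_k})(x).
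\end{equation}
In the next three propositions, $(q_1,\ldots,q_k)$ is admissible, $\|f_i\|_{q_i}\le1$ for all $i$, and the triples that occur are separated for every $N\in\D$.

\begin{prop}[Variational bound with a small loss]\label{crude}
For every $\rho>2$,
$$\|(\cM^{Q,S}_N(\f))_{N\in\D}\|_{\ell^q(\Z;\V^\rho)}\les S^\eps.$$
\end{prop}

\begin{prop}[High-frequency case]\label{high}
We have
$$\big\|\sup_{N\in\D}|\cM^{1,2S}_N(\f)-\cM^{1,S}_N(\f)|\big\|_q\les S^{-c}.$$
\end{prop}

\begin{prop}[Large-denominator case]\label{arith}
We have
$$\big\|\sup_{N\in\D}|\cM^{2Q,S}_N(\f)-\cM^{Q,S}_N(\f)|\big\|_q\les S^\eps Q^{-c}.$$
\end{prop}

\subsection{Proof of Theorem \ref{shift} (accepting Propositions \ref{crude}--\ref{arith})}
Normalize $\|f_i\|_{q_i}=1$. Let $D$ be an integer with $cD\ge2k+1$, where $c$ comes from Proposition \ref{high}. Take $Q_N$ from Corollary \ref{cor}(ii) and put $S_N:=Q_N^D$. Since $\E_{n\in[N]}\La(n)\les1$, each single scale contributes $O(1)$. We may therefore assume that every $N\in\D$ is large, and in particular that $(Q_N,S_N,N)$ is separated.

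By Corollary \ref{cor}(ii) and \eqref{Pi}, replacing the $f_i$ one at a time by $\Pi^{Q_N,S_N}_{i,N}f_i$ changes $A_{N,\La}(\f)$ by $O((\log N)^{-2})$ in $\ell^q$. The resulting function differs from $\cM_N^{Q_N,S_N}(\f)$ by
$$\sum_{\theta\in\cR_{Q_N}^k}e((\theta_1+\cdots+\theta_k)x)\,\E_{n\in[N]}\big(\La(n)e(\theta\cdot\cP(n))-G(\theta)\big)\prod_if^{S_N}_{i,N,\theta_i}(x+P_i(n)).$$
View the last product as an $\ell^q$-valued function of $n\in[N]$. By \eqref{lip} it is bounded and has total variation $O(S_N)$. Summation by parts and Lemma \ref{exp}(iii) bound the $\ell^q$ norm of the display by $O_A(Q_N^{3k}S_N(\log N)^{-A})$, which is $O((\log N)^{-2})$ for large $A$. These errors are summable over $\D$. By \eqref{V}, it remains to bound the variation of $\cM_N^{Q_N,S_N}(\f)$.

With $Q$ running over the powers of two, write
$$\cM_N^{Q_N,S_N}(\f)=\cM_N^{1,1}(\f)+\sum_Q\ind{2Q\le Q_N}E_N^Q,\qquad E_N^Q:=\cM_N^{2Q,(2Q)^D}(\f)-\cM_N^{Q,Q^D}(\f).$$
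Proposition \ref{crude} controls the first term. The set $\D_Q:=\{N\in\D:2Q\le Q_N\}$ is a final segment of $\D$, and extending a sequence on $\D_Q$ by zero at most doubles its $\V^r$ norm. Fix $\rho\in(2,r)$. By Proposition \ref{crude},
$$\|(E_N^Q)_{N\in\D_Q}\|_{\ell^q(\Z;\V^\rho)}\les Q^\eps.$$

To estimate the supremum of $|E^Q_N|$, pass from $(Q,Q^D)$ to $(Q,(2Q)^D)$ by doubling $S$ a total of $D$ times, and then double $Q$. By \eqref{model}, $\cM_N^{Q,S}(\f)$ is a sum of at most $Q^{2k}$ terms. Each is $\cM_N^{1,S}$ applied to modulations of the $f_i$, times a $1$-bounded factor independent of $S$. Propositions \ref{high} and \ref{arith} therefore give
$$\big\|\sup_{N\in\D_Q}|E_N^Q|\big\|_q\les Q^{2k}Q^{-2k-1}+Q^{D\eps}Q^{-c}\les Q^{-c}$$
for small $\eps$ and a new value of $c$. The last inequality in \eqref{V} and H\"older's inequality now show that $\|(E_N^Q)_{N\in\D_Q}\|_{\ell^q(\Z;\V^r)}\les Q^{\eps-c(1-\rho/r)}$. For small $\eps$ this is summable over $Q$. \qed

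\section{Major arc estimates: the variational bound and the high-frequency case}\label{s5}

\subsection{An exact quadrature formula}
For functions $\g=(g_1,\ldots,g_k)$ on $\Z$ with a common period $m$, define
$$\cA(\g)(h):=\E_{n\in[m]^\times}\prod_ig_i(h+P_i(n)).$$
This does not depend on the choice of $m$. If $g_i=e(\theta_i\,\cdot)$, then $\cA(\g)=G(\theta)e((\theta_1+\cdots+\theta_k)\,\cdot)$. Let $\cT_Q$ be the span of the characters $e(\theta\,\cdot)$ with $\theta\in\cR_Q$.

The period of an element of $\cT_Q$ can be exponentially large in $Q$. The next lemma nevertheless computes $\cA$ from a short interval. Its weight is a relative of Heath-Brown's approximant to $\La$ \cite{HB}.

\begin{lemma}\label{quad}
For every integer $U\ge Q^{4k}$ there is $\omega\colon[U]\to\mathbb C$ such that $\|\omega\|_{L^2([U])}^2\les\log2Q$ and
$$\cA(\g)=A_{U,\omega}(\g)\qquad\text{for all }g_1,\ldots,g_k\in\cT_Q.$$
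\end{lemma}

\begin{proof}
Put $R:=Q^k$. Consider the Gram matrix in $L^2([U])$ of the characters $e(\theta\,\cdot)$, $\theta\in\cR_R$. It has at most $R^2$ rows, and its off-diagonal entries have modulus at most $R^2/(2U)$. So it is within $\frac12$ of the identity in operator norm. Inverting it, we find a combination $\omega$ of these characters such that
$$\E_{n\in[U]}\omega(n)e(an/m)=\frac{\mu(m)}{\varphi(m)}=\E_{n\in[m]^\times}e(an/m)$$
for every reduced fraction $a/m\in\cR_R$, and such that
$$\|\omega\|_{L^2([U])}^2\le2\sum_{m\le R}\frac{\mu(m)^2}{\varphi(m)}\les\log2R.$$
Here $\mu$ and $\varphi$ are the M\"obius and Euler functions. By linearity, $\E_{n\in[U]}\omega(n)u(n)=\E_{n\in[m]^\times}u(n)$ whenever $u$ has a period $m\le R$. If the $g_i$ are characters in $\cT_Q$, then $u(n)=\prod_ig_i(h+P_i(n))$ has such a period. Multilinearity completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{crude}}
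For $t\in(0,1]$ and $x,h\in\Z$ put
$$F^Q_{i,N}(x,h):=\sum_{\theta\in\cR_Q}e(\theta(x+h))\,f^S_{i,N,\theta}\big(x+P_i(\lceil Nt\rceil)\big).$$
We suppress $S$ and $t$ from the notation; all bounds are uniform in $t$. Then $F^Q_{i,N}(x,\cdot)\in\cT_Q$, and \eqref{model} reads
\begin{equation}\label{rep}
\cM_N^{Q,S}(\f)(x)=\int_0^1\cA\big(F^Q_{1,N}(x,\cdot),\ldots,F^Q_{k,N}(x,\cdot)\big)(0)\,dt.
\end{equation}
The following linear estimate is proved in Appendix \ref{app}.

\begin{lemma}\label{linear}
Let $1<s<\infty$ and $\rho>2$. If $(Q,S,N)$ is separated for all $N\in\D$ and $|h|\le\min\D$, then
$$\|(F^Q_{i,N}(\cdot,h))_{N\in\D}\|_{\ell^s(\Z;\V^\rho)}\les S^\eps\|f_i\|_s.$$
\end{lemma}

By Lemma \ref{quad} with $U=Q^{4k}$, the integrand in \eqref{rep} equals
$$\E_{n\in[U]}\omega(n)\prod_iF^Q_{i,N}(x,P_i(n)).$$
Neither $U$ nor $\omega$ depends on $N$, and $|P_i(n)|\le\min\D$ by separation. Apply Minkowski's inequality, the product bound in \eqref{V}, H\"older's inequality and Lemma \ref{linear}. The $\ell^q(\Z;\V^\rho)$ norm is $O((\log2Q)^{1/2}S^{k\eps})$, as required. \qed

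\subsection{Proof of Proposition \ref{high}}
By Proposition \ref{crude} we may assume $S\ge2$. Put $p:=\max\{k,2\}$. For small $\vartheta>0$, the tuple $(s_i)$ defined by $\frac1{q_i}=\frac{1-\vartheta}{s_i}+\frac\vartheta p$ is admissible. By interpolation with Proposition \ref{crude}, it suffices to treat $q_1=\cdots=q_k=p$.

Let $u_{i,N}:=\phi_{S^kN^{d_i}}*f_i$, and define $v_{i,N}$ and $v'_{i,N}$ by
$$f^S_{i,N,0}=u_{i,N}+v_{i,N},\qquad f^{2S}_{i,N,0}=u_{i,N}+v'_{i,N}.$$
The kernels defining $v_{i,N}$ and $v'_{i,N}$ have bounded $\ell^1$ norm. Their symbols are supported where $2S^{-k}\le N^{d_i}|\xi|\le8S$, and these sets have overlap $O(\log S)$ as $N$ runs over $\D$. Interpolating between $\ell^2$ and $\ell^\infty$ gives
\begin{equation}\label{LP}
\sum_{N\in\D}\big(\|v_{i,N}\|_p+\|v'_{i,N}\|_p\big)^p\les\log S.
\end{equation}

Let $M$ be the Hardy--Littlewood maximal operator on $\Z$, and let $n\in[N]$. At the point $x+P_i(n)$, each of $u_{i,N},v_{i,N},v'_{i,N}$ is $O(S\,Mf_i(x))$. Moreover,
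$$|u_{i,N}(x)|\les Mf_i(x),\qquad|u_{i,N}(x+P_i(n))-u_{i,N}(x)|\les S^{-k}Mf_i(x).$$
Expanding the products and taking each $u_{i,N}$ out of the average, we obtain
$$|\cM_N^{1,2S}(\f)-\cM_N^{1,S}(\f)|\les S^{-1}\prod_iMf_i+\sum_{\emptyset\ne J\subseteq[k]}|Y_{J,N}|\prod_{i\notin J}Mf_i,$$
where $Y_{J,N}:=A_{N,1}((v'_{i,N})_{i\in J})-A_{N,1}((v_{i,N})_{i\in J})$.

Telescoping writes $Y_{J,N}$ as a sum of $|J|$ averages, each having an entry $v'_{j,N}-v_{j,N}$. This entry has Fourier support where $2S\le N^{d_j}|\xi|\le8S$, so it is annihilated by $\Pi^{S/2,S/2}_{j,N}$. Corollary \ref{cor}(i) for the family $(P_i)_{i\in J}$ gives
$$\|Y_{J,N}\|_{p/|J|}\les S^{-c}\prod_{i\in J}\big(\|v_{i,N}\|_p+\|v'_{i,N}\|_p\big).$$
Raise this to the power $p/|J|$ and sum over $N$. By H\"older's inequality and \eqref{LP}, we get $\|\sup_N|Y_{J,N}|\|_{p/|J|}\les S^{-c}\log S$. H\"older's inequality and the maximal theorem finish the proof. \qed

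\section{Major arc estimates for the large-denominator case}\label{s6}

\subsection{Two estimates for periodic functions}

\begin{lemma}\label{decay}
Let $(q_1,\ldots,q_k)$ be admissible, let $Q$ be a power of two, and let $g_1,\ldots,g_k\in\cT_{2Q}$. If some $g_j$ has no frequency in $\cR_Q$, then
$$\|\cA(\g)\|_{(q)}\les Q^{-c}\prod_i\|g_i\|_{(q_i)}.$$
\end{lemma}

\begin{proof}
Normalize $\|g_i\|_{(q_i)}=1$. The left side is at most $1$, so we may assume that $Q$ is large. Choose $N$ with $Q_N=Q$ in Corollary \ref{cor}(ii). The frequencies of $g_j$ are at distance at least $1/(2Q^2)$ from $\cR_Q$, and hence $\Pi^{Q,Q}_{j,N}g_j=0$. Apply the corollary to the functions $g_i\ind{[Y]}$ and let $Y\to\infty$. Since $\Pi^{Q,Q}_{j,N}$ has a summable kernel, we get
$$\|A_{N,\La}(\g)\|_{(q)}\les(\log N)^{-3}\les Q^{-3/B}.$$
Expand the $g_i$ into characters, whose coefficients are at most $1$ in modulus. Lemma \ref{exp}(iii) gives $|A_{N,\La}(\g)-\cA(\g)|\les_AQ^{3k}(\log N)^{-A}$, which is $O(Q^{-1})$ for large $A$.
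\end{proof}

\begin{lemma}\label{hyper}
Given $q<\infty$, there are even integers $2<\rho<p$ and $b\ge kp$, with $p\ge q$, such that
$$\|\cA(\g)\|_{(p)}\les\|g_j\|_{(\rho)}\prod_{i\ne j}\|g_i\|_{(b)}$$
for every $j\in[k]$ and all periodic $g_1,\ldots,g_k$, uniformly in the period.
\end{lemma}

\begin{proof}
Let $\cA_ig:=\cA(1,\ldots,g,\ldots,1)$, with $g$ in position $i$. This is an average of translates of $g$, with symbol $G_i(\theta):=G(0,\ldots,\theta,\ldots,0)$. Applying Lemma \ref{decay} to characters gives $|G_i(a/m)|\les m^{-c}$ for reduced fractions $a/m$. Hence $G_i\in\ell^s(\Q/\Z)$ for some $s\in(2,\infty)$ and all $i$. Define $\tau>0$ by $\frac1{2+\tau}=\frac12-\frac1s$. The Hausdorff--Young and H\"older inequalities on $\Z/m\Z$, where $m$ is a period of $g$, give
\begin{equation}\label{HY}
\|\cA_ig\|_{(2+\tau)}\le\|G_i\|_{\ell^s(\Q/\Z)}\|g\|_{(2)}.
\end{equation}

Choose an integer $l\ge\max\{2,q,3/\tau\}$, and put $\rho:=2l$, $p:=\rho+2$ and $b:=kp(p+1)$. H\"older's inequality in the average defining $\cA$ gives
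$$|\cA(\g)|\le(\cA_j|g_j|^l)^{1/l}\prod_{i\ne j}(\cA_i|g_i|^b)^{1/b}.$$
Since $(2+\tau)l\ge p+1$, the bound \eqref{HY} shows that the first factor has $\|\cdot\|_{(p+1)}$ norm $O(\|g_j\|_{(\rho)})$. The factor indexed by $i$ has $\|\cdot\|_{(b)}$ norm equal to $\|g_i\|_{(b)}$. As $\frac1{p+1}+\frac{k-1}b\le\frac1p$, H\"older's inequality completes the proof.
\end{proof}

\subsection{Even moments and chaining}

\begin{lemma}\label{even}
Let $g\in\cT_R$, let $s$ be an even positive integer, and let $H\ge R^{3s}$ be an integer. Then
$$\tfrac12\|g\|_{(s)}^s\le\|g\|_{L^s([H])}^s\le\tfrac32\|g\|_{(s)}^s.$$
\end{lemma}

\begin{proof}
The function $|g|^s$ is nonnegative and belongs to $\cT_{R^s}$. It has at most $R^{2s}$ Fourier coefficients, each bounded by its mean $\|g\|_{(s)}^s$. Every nonzero $\theta\in\cR_{R^s}$ satisfies $|\E_{h\in[H]}e(\theta h)|\le R^s/(2H)$.
\end{proof}

\begin{lemma}\label{chain}
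Let $1\le\rho<p<\infty$ and $0<\delta\le1$. Let $(\Phi_N)_{N\in\D}$ be functions in some $L^p$ space such that $\|\Phi_N\|_{L^p}\le\delta$ for all $N$, and such that $\sum_l\|\Phi_{N_{l+1}}-\Phi_{N_l}\|_{L^p}^\rho\le1$ for every increasing sequence $(N_l)$ in $\D$. Then
$$\big\|\sup_N|\Phi_N|\big\|_{L^p}\les\delta^{1-\rho/p}.$$
\end{lemma}

\begin{proof}
Put $\delta_n:=2^{-n}\delta$, and let $E_n$ be a maximal $\delta_n$-separated subset of $\{\Phi_N:N\in\D\}$. Listing its elements by increasing $N$ shows that $\#E_n\le1+\delta_n^{-\rho}\le2\delta_n^{-\rho}$. Assign to each $\Phi\in E_{n+1}$ an element $\pi_n\Phi\in E_n$ within distance $\delta_n$. For large $n$ the set $E_n$ contains every $\Phi_N$, so
$$\sup_N|\Phi_N|\le\max_{\Phi\in E_0}|\Phi|+\sum_{n\ge0}\max_{\Phi\in E_{n+1}}|\Phi-\pi_n\Phi|.$$
Bound each maximum by an $\ell^p$ sum. The $L^p$ norm of the right side is then $O(\sum_n\delta_n^{1-\rho/p})$.
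\end{proof}

\subsection{Proof of Proposition \ref{arith}}
Take $\rho,p,b$ from Lemma \ref{hyper}, and set
$$R:=(2Q)^k,\qquad U:=R^{3b},\qquad H:=U^d.$$
By separation, $\min\D\ge C_*Q^{2k+1}HS$. Fix $j\in[k]$ and $t\in(0,1]$, and put
$$F_{i,N}:=\begin{cases}F^{2Q}_{i,N}&\text{if }i<j,\\F^{2Q}_{j,N}-F^Q_{j,N}&\text{if }i=j,\\F^Q_{i,N}&\text{if }i>j,\end{cases}\qquad\quad\Phi_N(x,\cdot):=\cA\big(F_{1,N}(x,\cdot),\ldots,F_{k,N}(x,\cdot)\big).$$
By \eqref{rep} and telescoping, it suffices to estimate $\|\sup_N|\Phi_N(\cdot,0)|\|_q$.

\emph{Step 1: averaging in $h$.} The expansions of $\Phi_N(x+h,0)$ and $\Phi_N(x,h)$ over $\theta\in\cR_{2Q}^k$ have the same phases. They differ only by a shift $h$ in the functions $f^S_{i,N,\theta_i}$. For $h\in[H]$, \eqref{lip} therefore gives
$$\sum_{N\in\D}\|\Phi_N(\cdot+h,0)-\Phi_N(\cdot,h)\|_q\les\sum_{N\in\D}Q^{2k}HS/N\les Q^{-1}.$$
Averaging over $h$, we find that
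\begin{equation}\label{avg}
\big\|\sup_N|\Phi_N(\cdot,0)|\big\|_q\le\|\Psi\|_q+O(Q^{-1}),\qquad\Psi(x):=\big\|\sup_N|\Phi_N(x,\cdot)|\big\|_{L^q([H])}.
\end{equation}

We prove two bounds for $\Psi$ and then interpolate, so from here on the $f_i$ are not normalized. Let $\Gamma_i(x,h):=\|(F_{i,N}(x,h))_{N\in\D}\|_{\V^\rho}$ and $Z_{i,s}(x):=\|\Gamma_i(x,\cdot)\|_{L^s([\pm C_*H])}$. By Lemma \ref{linear} and Fubini's theorem,
\begin{equation}\label{Z}
\|Z_{i,s}\|_s\les S^\eps\|f_i\|_s\qquad(1<s<\infty).
\end{equation}

\emph{Step 2: a gain at large exponents.} Fix $x$ and omit it from the notation. Put $Z:=\prod_iZ_{i,b}$. The functions $F_{i,N}$ and $\Phi_N$ lie in $\cT_R$. By Lemma \ref{even}, the norms of elements of $\cT_R$ over a period and over $[H]$ are comparable for each of the exponents $\rho,p,b$. In particular, for every increasing sequence $(N_l)$ in $\D$,
$$\|F_{i,N}\|_{(b)}\les Z_{i,b},\qquad\sum_l\|F_{i,N_{l+1}}-F_{i,N_l}\|_{(\rho)}^\rho\les\E_{h\in[H]}\Gamma_i(h)^\rho\les Z_{i,b}^\rho.$$
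The function $F_{j,N}$ has no frequency in $\cR_Q$, and $p\le b/k$. So Lemma \ref{decay} for the tuple $(b,\ldots,b)$ gives
$$\|\Phi_N\|_{L^p([H])}\les Q^{-c}Z.$$
Next, telescope $\Phi_{N_{l+1}}-\Phi_{N_l}$ into $k$ terms, each with a difference in one position. Apply Lemma \ref{hyper} with the exponent $\rho$ in that position. This yields
$$\sum_l\|\Phi_{N_{l+1}}-\Phi_{N_l}\|_{L^p([H])}^\rho\les Z^\rho.$$
Since $q\le p$, Lemma \ref{chain} shows that $\Psi\les Q^{-c}Z$, with a smaller $c$. We now let $x$ vary. H\"older's inequality and \eqref{Z} give
\begin{equation}\label{gain}
\|\Psi\|_{b/k}\les S^\eps Q^{-c}\prod_i\|f_i\|_b.
\end{equation}

\emph{Step 3: a bound near the given exponents.} Lemma \ref{quad}, with $2Q$ in place of $Q$, gives
$$\sup_N|\Phi_N(x,h)|\le A_{U,|\omega|}\big(\Gamma_1(x,\cdot),\ldots,\Gamma_k(x,\cdot)\big)(h).$$
For $h\in[H]$, only the values of $\Gamma_i(x,\cdot)$ on $[\pm C_*H]$ occur here. Let $\gamma$ be as in Lemma \ref{improve}, and let $\gamma q_i\le s_i<\infty$. That lemma at scale $U$, together with duality, shows that $\Psi\les(\log2Q)^{1/2}\prod_iZ_{i,s_i}$. Hence
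\begin{equation}\label{near}
\|\Psi\|_s\les S^\eps\prod_i\|f_i\|_{s_i},\qquad\frac1s:=\sum_i\frac1{s_i},
\end{equation}
where $s$ may be less than $1$.

Define $s_i$ by $\frac1{q_i}=\frac{1-\vartheta}{s_i}+\frac\vartheta b$, with $\vartheta>0$ so small that $\gamma q_i\le s_i<\infty$ for every $i$. The map $\f\mapsto(\Phi_N(x,h))$ is multilinear, and $\Psi(x)$ is the norm of its value at $x$ in the fixed space $L^q([H];\ell^\infty(\D))$. Interpolating \eqref{gain} with \eqref{near} gives
$$\|\Psi\|_q\les S^\eps Q^{-c\vartheta}\prod_i\|f_i\|_{q_i}.$$
By \eqref{avg}, this proves Proposition \ref{arith}. \qed

\appendix
\section{Proof of Lemma \ref{linear}}\label{app}

The argument is known. It combines the shifted Calder\'on--Zygmund estimate of \cite[Appendix B]{KMT} with the method behind the variational Ionescu--Wainger theorem in \cite{KMPWW}. We use three standard facts.

\begin{itemize}
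\item[(a)] \emph{L\'epingle's inequality} (see \cite{JSW}). For $\rho>2$ and $1<s<\infty$, the map $f\mapsto(\phi_L*f)_{L>0}$ is bounded from $L^s(\R)$ to $L^s(\R;\V^\rho)$.
\item[(b)] \emph{The Rademacher--Menshov inequality} \cite[Lemma 2.5]{MSZ}. For complex numbers $a_0,\ldots,a_{2^n}$,
$$\|a\|_{\V^2}\les|a_0|+\sum_{l=0}^n\Big(\sum_{0\le m<2^{n-l}}|a_{(m+1)2^l}-a_{m2^l}|^2\Big)^{1/2}.$$
\item[(c)] \emph{The Magyar--Stein--Wainger principle} \cite[Corollary 2.1]{MSW}. Let $E$ be a finite-dimensional normed space and let $W\in\Z_+$. Let $\fm$ be a multiplier from $L^s(\R)$ to $L^s(\R;E)$ of norm at most $1$, supported where $|\beta|<1/(2W)$. Then $\sum_{a\bmod W}\fm(\xi-a/W)$ is a multiplier from $\ell^s(\Z)$ to $\ell^s(\Z;E)$ whose norm is bounded by an absolute constant.
\end{itemize}

Put $L_N:=N^{d_i}/S$ and $a_N:=P_i(\lceil Nt\rceil)-h$, so that $|a_N|\les SL_N$. Define
$$\fm^0_N(\beta):=\eta(L_N\beta),\qquad\fm_N(\beta):=e(a_N\beta)\fm^0_N(\beta).$$
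Then $F^Q_{i,N}(x,h)=T_Nf_i(x+h)$, where $T_N$ has symbol $\sum_{\theta\in\cR_Q}\fm_N(\xi-\theta)$. We must bound the variation of $T_Nf_i$.

\emph{Estimates on $\R$.} Let $N^+$ be the successor of $N$ in $\D$, and let $|z_N|\le1$. We claim that
\begin{equation}\label{sums}
\sum_Nz_N(\fm_N-\fm^0_N)\qquad\text{and}\qquad\sum_{N<\max\D}z_N(\fm_{N^+}-\fm_N)
\end{equation}
are multipliers of norm $O(\log2S)$ on $L^p(\R)$ for every $p\in(1,\infty)$. We have
$$|\fm_N(\beta)-\fm^0_N(\beta)|\les\min\{1,SL_N|\beta|\}\ind{L_N|\beta|\le4}.$$
The corresponding kernel $\psi_N:=\phi_{L_N}(\cdot+a_N)-\phi_{L_N}$ satisfies $\int|\psi_N'|\les L_N^{-1}$, $\int|\psi_N|\les1$ and $\int|x\psi_N(x)|\,dx\les SL_N$. Thus
$$\int_{|x|>2|y|}|\psi_N(x-y)-\psi_N(x)|\,dx\les\min\{|y|/L_N,\,1,\,SL_N/|y|\}.$$
By lacunarity, both displayed bounds sum over $N$ to $O(\log2S)$. The Calder\'on--Zygmund theorem gives the claim for the first sum in \eqref{sums}. The second sum is a combination of two sums of the first kind and of $\sum_Nz_N(\fm^0_{N^+}-\fm^0_N)$. This last multiplier is bounded and has derivative $O(1/|\beta|)$, so Mikhlin's theorem applies to it. The claim follows.

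By Khintchine's inequality, the square function of the multipliers $\fm_N-\fm^0_N$ has norm $O(\log2S)$ on $L^s(\R)$. Together with (a), this shows that $(\fm_N)_{N\in\D}$ is a multiplier from $L^s(\R)$ to $L^s(\R;\V^\rho)$ of norm $O(\log2S)$.

\emph{Transfer to $\Z$.} Let $W:=Q!$, and split $\D$ according to whether $L_N<100W$. It suffices to bound the variation on each part.

The first part has $O(S^2)$ elements. So (b) bounds the variation on it by one term $|T_Nf_i|$ and $O(\log2S)$ square functions. By Khintchine's inequality, Theorem \ref{IW} and the bound for the second sum in \eqref{sums}, each of these has $\ell^s$ norm $O(Q^\eps\log(2S)\|f_i\|_s)$.

On the second part, let $L$ be the least value of $L_N$, and let $\Pi$ be the operator with symbol $\sum_{\theta\in\cR_Q}\eta(L(\xi-\theta)/2)$. Since $\cR_Q\subset\frac1W\Z/\Z$, the operator $T_N$ is the composition of $\Pi$ with the multiplier $\sum_{a\bmod W}\fm_N(\xi-a/W)$. By (c), the variation on this part has $\ell^s$ norm $O(\log(2S)\|\Pi f_i\|_s)$. Finally, $\|\Pi f_i\|_s\les Q^\eps\|f_i\|_s$ by Theorem \ref{IW}. \qed

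\end{document}
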